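\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}

\title{Rational approximation on quadrics:\\ sharp dimension bounds on submanifolds}
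\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a $k$-dimensional $C^1$ submanifold of a rational quadric $X\subset\PP^n(\R)$ of $\Q$-rank $r$. We show that if $k\geq r$, the points of $M$ with intrinsic Diophantine exponent at least $\beta$ form a set of Hausdorff dimension at most $k/\beta$. This is optimal, and removes the term $(r-1)(1-1/\beta)$ from a bound of Kleinbock and de Saxc\'e. In any rank, the same bound holds for connected analytic curves not contained in a totally isotropic subspace. The corresponding statement in dimension $k$ is false for every $k\geq3$.
\end{abstract}

\section{Introduction}

Intrinsic Diophantine approximation on a rational quadric $X$ asks how closely a point of $X$ can be approached by rational points of $X$ of given height. After work of Dru\c tu \cite{drutu} and of Kleinbock and Merrill \cite{KMe}, analogues of the theorems of Dirichlet, Khintchine and Jarn\'ik were proved for nonsingular quadrics by Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}.

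Less is known when the point is confined to a submanifold or a fractal in $X$. Fishman, Merrill and Simmons \cite{FMS}, adapting an argument of Pollington and Velani \cite{PV}, bounded the Hausdorff dimension of the set of very well approximable points in the support of a regular, absolutely decaying measure. Kleinbock and de Saxc\'e \cite{KdS} then found a simplex lemma for quadrics: rational points that are close together, relative to their heights, span a totally isotropic subspace. From it they deduced a dimension bound on every submanifold whose dimension is at least the $\Q$-rank of $X$. Later de Saxc\'e \cite{dS} proved the analogue for quadrics of the theorem of Kleinbock and Margulis \cite{KM} on the extremality of analytic manifolds; see also \cite{dS2}. These last results concern almost every point. For the dimension, we know of no improvement on \cite{KdS}.

The aim of this paper is to find the optimal bound, and to see how far the hypothesis on the dimension can be dropped. In \cite{KdS} the simplex lemma is used at one scale, and the isotropic subspace of largest dimension is the most costly, being the easiest to stay close to. However, coming closer to a $j$-dimensional subspace by a factor $\eps$ shortens a basis of its lattice only by $\eps^{1/j}$ on average. We show that this makes up for the loss. To do so we follow the relevant subspaces through many scales, using a simplex lemma for subspaces in place of points.

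The results are stated in \S\ref{sec:results}. The simplex lemma for subspaces, and the moment estimate that it yields, are proved in \S\ref{sec:simplex}. The applications are derived in \S\ref{sec:applications}, and \S\ref{sec:open} lists what remains open.

\section{General setting and main results}\label{sec:results}

Let $Q$ be a nonzero rational quadratic form on $\R^{n+1}$, possibly degenerate, and let
\[X=\{[\x]\in\PP^n(\R):Q(\x)=0\}.\]
We put $\dist([\x],[\y])=\|\x\wedge\y\|$ for Euclidean unit vectors $\x,\y$. The \emph{height} $H(v)$ of a rational point $v$ is the Euclidean norm of a primitive integer vector on $v$; the choice of norm does not affect the results.

A linear subspace on which $Q$ vanishes is called \emph{totally isotropic}, and so is its image in $\PP^n(\R)$. The \emph{$\Q$-rank} $r$ of $X$ is the largest dimension of a totally isotropic rational subspace of $\R^{n+1}$. We assume throughout that $r\geq1$, that is, $X(\Q)\neq\varnothing$. The \emph{Diophantine exponent} of $x\in X$ is
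\[\beta(x)=\inf\Big\{\beta>0:\inf_{v\in X(\Q)}H(v)^\beta\dist(x,v)>0\Big\}\in[0,\infty],\]
and for $\beta\geq1$ we set $W_\beta=\{x\in X:\beta(x)\geq\beta\}$. By \cite[Theorem~6.4]{FKMS},
\begin{equation}\label{eq:fkms}
\dim_HW_\beta=\frac{\dim X}{\beta}\qquad\text{if $X$ is nonsingular.}
\end{equation}

For a smooth submanifold $M\subset X$ of dimension $k\geq r$, Kleinbock and de Saxc\'e \cite[Theorem~2.4]{KdS} proved that
\[\dim_H(M\cap W_\beta)\leq\frac k\beta+(r-1)\Big(1-\frac1\beta\Big).\]
Our main theorem removes the second term. It also records the easy case $k<r$, and so gives the best possible bound for all $k$, $r$ and $\beta$.

\begin{theorem}[The optimal bound on submanifolds]\label{thm:main}
Let $M\subset X$ be a $C^1$ submanifold of dimension $k\geq1$. For every $\beta\geq1$,
\[\dim_H(M\cap W_\beta)\leq
\begin{cases}
k/\beta&\text{if }k\geq r,\\
\min\big(k,(k+1)/\beta\big)&\text{if }k<r.
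\end{cases}\]
If $X$ is nonsingular, then for each $1\leq k\leq n-1$ there is an $M$ for which equality holds for all $\beta\geq1$.
\end{theorem}

The bound for $k\geq r$ is a special case of Theorem~\ref{thm:measure}, which gives $\delta/\beta$ on every Ahlfors-regular set of dimension $\delta\geq r$. It has a counterpart for counting.

\begin{theorem}[Rational points near a submanifold]\label{thm:count}
Let $K$ be a compact subset of a $C^1$ submanifold of $X$ of dimension $k\geq r$. For every $\eta>0$ and $T\geq2$,
\[\#\{v\in X(\Q):H(v)\leq T,\ \dist(v,K)\leq1/T\}\ll_{X,K,\eta}T^{k+\eta}.\]
\end{theorem}

When $k<r$, equality in Theorem~\ref{thm:main} is attained by totally isotropic subspaces. One may therefore hope for the bound $k/\beta$ in all dimensions, once these are excluded. In the next statement, tangent spaces are viewed as projective subspaces of $\PP^n(\R)$.

\begin{theorem}[Submanifolds of small dimension]\label{thm:small}
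Let $M\subset X$ be a submanifold of dimension $k$, with $1\leq k<r$, and let $\beta\geq1$.
\begin{enumerate}
\item[(a)] Suppose that $M$ is $C^1$ and none of its tangent spaces is totally isotropic, or that $M$ is connected, analytic, and has one tangent space that is not totally isotropic. Then $\dim_H(M\cap W_\beta)\leq k/\beta$.
\item[(b)] Suppose that $M$ is connected, analytic, and not contained in a totally isotropic subspace. Then
\[\dim_H(M\cap W_\beta)\leq k-\frac{r}{r+1-k}\Big(1-\frac1\beta\Big).\]
In particular, $\dim_H(M\cap W_\beta)\leq1/\beta$ if $M$ is a curve.
\end{enumerate}
\end{theorem}

Part (b) is a quantitative form of extremality, for which see \cite{dS}. It confirms the hope above for curves. From dimension three on, the hope is unfounded, already for $k=r-1$.

\begin{theorem}[A counterexample below the rank]\label{thm:counter}
For each $k\geq3$ there are a nonsingular rational quadric $X\subset\PP^{2k+2}(\R)$ of $\Q$-rank $k+1$, and a connected analytic submanifold $M\subset X$ of dimension $k$, contained in no hyperplane, such that
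\[\dim_H(M\cap W_\beta)\geq k-1>\frac k\beta\qquad\text{for }\beta=\frac{2k+2}{2k-1}.\]
\end{theorem}

We do not settle whether the bound $k/\beta$ holds in (b) when $k=2$.

\section{A simplex lemma for subspaces}\label{sec:simplex}

Multiplying $Q$ by an integer, we assume that the bilinear form
\[b(\x,\y)=Q(\x+\y)-Q(\x)-Q(\y)\]
is integral on $\Z^{n+1}$. Let $\cE$ be the set of totally isotropic rational subspaces of $\R^{n+1}$, including $\{0\}$. For a rational subspace $E$, let $H(E)\geq1$ be the covolume of $E\cap\Z^{n+1}$ in $E$, with $H(\{0\})=1$.

For any subspace $E$ and $x=[\x]$ with $\|\x\|=1$, let $d_E(x)$ be the Euclidean distance from $\x$ to $E$. Thus $d_{\{0\}}=1$, and $d_E(x)=\dist(x,[E])$ otherwise. Each function $d_E$ is $1$-Lipschitz.

\begin{lemma}[Simplex lemma for subspaces]\label{lem:simplex}
Let $x\in X$, $0<\rho\leq1$, and let $E,E'\in\cE$ satisfy $d_E(x)\leq\rho$ and $d_{E'}(x)\leq\rho$. Let $I=E\cap E'$, and let $R$ be the kernel of the restriction of $b$ to $E+E'$. Then $I,R\in\cE$ and
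\[H(I)\max\big(\rho,d_I(x)\big)\cdot H(R)\max\big(\rho,d_R(x)\big)\ll\rho^2H(E)H(E'),\]
with an implied constant depending only on $Q$.
\end{lemma}

\begin{proof}
Both $I$ and $R$ are rational and totally isotropic. Let $\x$ be a unit vector on $x$. Write $\bv\in\R^{n+1}$ as $t\x+\bw$, with $\bw$ Euclidean-orthogonal to $\x$, and define two Euclidean norms by
\begin{equation}\label{eq:norms}
|\bv|_1^2=\rho^2t^2+\|\bw\|^2,\qquad|\bv|_2^2=|\bv|_1^2+\rho^{-2}b(\x,\bv)^2.
\end{equation}
The second one plays the part of the diagonal flow in \cite[\S3]{KdS}. For a rational subspace $S$, let $\Delta_i(S)$ be the covolume of $S\cap\Z^{n+1}$ for $|\cdot|_i$. Clearly $\Delta_1\leq\Delta_2$. Using an orthonormal basis of $S$ in which all vectors but one are orthogonal to $\x$, we find
\begin{equation}\label{eq:covol}
\Delta_1(S)=H(S)\sqrt{\rho^2+(1-\rho^2)d_S(x)^2}\asymp H(S)\max\big(\rho,d_S(x)\big).
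\end{equation}

We first compare the two norms on $E$. Write $\x=\be+\z$ with $\be\in E$ and $\|\z\|\leq\rho$. From $b(\x,\x)=b(\be,\be)=0$ we get $b(\z,\x)=\frac12b(\z,\z)$. Hence, for $\bv\in E$,
\[|b(\x,\bv)|=|b(\z,\bv)|\leq|t|\,|b(\z,\x)|+|b(\z,\bw)|\ll\rho^2|t|+\rho\|\bw\|\ll\rho|\bv|_1.\]
So $\Delta_2(E)\ll\Delta_1(E)\ll\rho H(E)$, and likewise for $E'$.

Next, for any two vectors $\bv=t\x+\bw$ and $\bv'=t'\x+\bw'$,
\[|b(\bv,\bv')|=|t\,b(\x,\bv')+t'b(\x,\bv)+b(\bw,\bw')|\ll|\bv|_2|\bv'|_2.\]
Let $S=E+E'$, and give $S/R$ the quotient norm of $|\cdot|_2$. The image of $S\cap\Z^{n+1}$ in $S/R$ is a lattice of covolume $\Delta_2(S)/\Delta_2(R)$. The form induced by $b$ on $S/R$ is nondegenerate, integral on this lattice, and bounded. Its Gram determinant in a basis of the lattice is therefore a nonzero integer, of size at most a constant times the square of the covolume. It follows that $\Delta_2(R)\ll\Delta_2(S)$.

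Finally, covolumes for any Euclidean norm satisfy $\Delta(I)\Delta(S)\leq\Delta(E)\Delta(E')$; see \cite[Lemma~5.6]{EMM}. Therefore
\[\Delta_1(I)\Delta_1(R)\ll\Delta_2(I)\Delta_2(S)\leq\Delta_2(E)\Delta_2(E')\ll\rho^2H(E)H(E'),\]
and \eqref{eq:covol} gives the result.
\end{proof}

\begin{remark}\label{rem:points}
If $E$ and $E'$ are lines that are not $b$-orthogonal, then $I=R=\{0\}$ and $\rho^2H(E)H(E')\gg1$. So for some $c>0$, the points of $X(\Q)$ of height at most $c/\rho$ within distance $\rho$ of $x$ span an element of $\cE$. This is the simplex lemma of \cite[Lemma~3.1]{KdS}.
\end{remark}

Let $\mu$ be a Borel measure with compact support $K\subset X$. From now on a \emph{ball} is a set $B(z,\rho)=\{y\in K:\dist(y,z)\leq\rho\}$ with $z\in K$; note that $B(z,1)=K$. We write $\|d_E\|_B=\sup_Bd_E$. The measure is \emph{Ahlfors-regular} of dimension $\delta>0$ if $\mu(B(z,\rho))\asymp\rho^\delta$ for all $z\in K$ and $0<\rho\leq1$.

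\begin{definition}\label{def:adm}
We say that $\mu$ is \emph{$\alpha$-decaying} along a family of subspaces if, uniformly over $E$ in the family, balls $B$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:decay}
\mu\{y\in B:d_E(y)\leq\eps\|d_E\|_B\}\ll\eps^\alpha\mu(B)
\quad\text{and}\quad\|d_E\|_K\gg1.
\end{equation}
Let $\mu$ be Ahlfors-regular of dimension $\delta$, and let $0<a\leq\delta$. We call $\mu$ \emph{$a$-admissible} if, for each $1\leq j\leq r$, it is $(a/j)$-decaying along the $j$-dimensional elements of $\cE$.
\end{definition}

Condition \eqref{eq:decay} is modelled on the good functions of \cite{KM} and the decaying measures of \cite{KLW}. What matters here is that the exponent may fall off like $1/j$.

For $0<\tau<1$ and $x\in X$, put
\[f_\tau(x)=\max\Big(1,\ \sup_{v\in X(\Q)}\frac1{H(v)\max(\tau,\dist(x,v))}\Big).\]
Note that $f_\tau\leq1/\tau$.

\begin{proposition}[Moment estimate]\label{prop:moment}
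Let $\mu$ be $a$-admissible of dimension $\delta$, and let $\eta>0$. For every $\tau\in(0,1)$ and every maximal $\tau$-separated subset $Z$ of $K$,
\[\sum_{z\in Z}f_\tau(z)^a\ll\tau^{-\delta-\eta},\]
with an implied constant independent of $\tau$ and $Z$.
\end{proposition}

The proof uses a height function with concave weights, in the manner of Eskin, Margulis and Mozes \cite{EMM}. Such functions were applied to Hausdorff dimension in \cite{KKLM}, and the normalization of covolumes by the rank appears in \cite{Kl}. Here the function is attached to balls rather than to lattices, and Lemma~\ref{lem:simplex} allows it to involve totally isotropic subspaces only.

\begin{proof}
Fix $a'\in(0,a)$ and an integer $N\geq1$, and put $\lambda=\tau^{1/N}$. Implied constants may depend on $Q$, $\mu$, $a$, $a'$ and $N$. We may assume that $\lambda$ is as small as we wish, since the statement is trivial when $\tau$ is bounded below. Let $\kappa=3+\delta r/a$.

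Admissibility has the following consequences, for every ball $B$ and every $E\in\cE$ of dimension $j\geq1$.
\begin{enumerate}
\item[(i)] If $B'\subset B$ is a ball with $\mu(B')\gg\lambda^\delta\mu(B)$, then $\|d_E\|_{B'}\geq\lambda^{\kappa-2}\|d_E\|_B$. Indeed, \eqref{eq:decay} with $\eps=\|d_E\|_{B'}/\|d_E\|_B$ gives $\eps\gg\lambda^{\delta r/a}$.
\item[(ii)] $\int_B(\|d_E\|_B/d_E)^{a'/j}\,d\mu\ll\mu(B)$, because $a'<a$.
\item[(iii)] For some constant $c\in(0,1]$, we have $d_E\geq c\|d_E\|_B$ on a subset of $B$ of measure greater than $\mu(B)/2$. This also holds for $E=\{0\}$.
\end{enumerate}

\emph{Step 1: the height of a ball.}
Put $D_E(B)=\max(\tau,\|d_E\|_B)$ and $w(j)=j(2n+2-j)$. Let $F(B)$ be the least $F\geq1$ such that
\begin{equation}\label{eq:F}
H(E)D_E(B)\geq\lambda^{\kappa w(\dim E)}F^{-\dim E}\qquad\text{for all }E\in\cE.
\end{equation}
The inequality is automatic for $E=\{0\}$, and $F(B)\leq1/\tau$. Since $\|d_E\|_K\gg1$ and $\lambda$ is small, $F(K)=1$.

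Call a subspace $E\in\cE$ of dimension $j\geq1$ \emph{critical} for $B$ if
\[H(E)D_E(B)<\lambda^{\kappa w(j)-\kappa+2}F(B)^{-j}.\]
We claim that a ball has at most $r(N+1)$ critical subspaces.

Suppose not. Since $\lambda^N\leq D_E(B)\leq1$, there are distinct critical subspaces $E,E'$ of the same dimension $j$ such that $D_E(B)$ and $D_{E'}(B)$ lie in the same interval $(\lambda\rho,\rho]$, where $\rho=\lambda^p$ and $0\leq p\leq N$. Let $I$ and $R$ be as in Lemma~\ref{lem:simplex}, with dimensions $i$ and $l$. By (iii) there is $x\in B$ with $d_I(x)\geq c\|d_I\|_B$ and $d_R(x)\geq c\|d_R\|_B$. Applying the lemma at $x$, and using $\rho\geq\tau$, we get
\begin{align*}
H(I)D_I(B)\,H(R)D_R(B)&\ll\lambda^{-2}H(E)D_E(B)\,H(E')D_{E'}(B)\\
&\leq\lambda^{2\kappa w(j)-2\kappa+2}F(B)^{-2j}.
\end{align*}
On the other hand, $i<j$ and $l\leq\dim(E+E')=2j-i\leq n+1$. As $w$ increases on $[0,n+1]$,
\[w(i)+w(l)\leq w(i)+w(2j-i)=2w(j)-2(j-i)^2\leq2w(j)-2.\]
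Together with $i+l\leq2j$ and \eqref{eq:F}, this gives
\[H(I)D_I(B)\,H(R)D_R(B)\geq\lambda^{2\kappa w(j)-2\kappa}F(B)^{-2j}.\]
Hence $1\ll\lambda^2$, which is false for small $\lambda$. The claim follows.

\emph{Step 2: from one scale to the next.}
Let $Z_0$ consist of one point of $K$. For $1\leq m\leq N$ let $Z_m$ be a maximal $\lambda^m$-separated subset of $K$, with $Z_N=Z$. Assign to each $z'\in Z_{m+1}$ a parent $z\in Z_m$ with $\dist(z,z')\leq\lambda^m$.

Fix $z\in Z_m$ with $m<N$. Write $B=B(z,\lambda^m)$ and $B^+=B(z,2\lambda^m)$. For a child $z'$ of $z$, write $B'=B(z',\lambda^{m+1})\subset B^+$. For every nonzero $E\in\cE$,
\[D_E(B')\geq\frac{\|d_E\|_{B'}}{\|d_E\|_{B^+}}\,D_E(B),\]
and by (i) the ratio is at least $\lambda^{\kappa-2}$. So if $E$ is not critical for $B$, it satisfies the inequality in \eqref{eq:F} for $B'$ with $F=F(B)$. If $E$ is critical, it does so with $F=F(B)(\|d_E\|_{B^+}/\|d_E\|_{B'})^{1/\dim E}$. Thus
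\[F(B')^{a'}\leq F(B)^{a'}\bigg(1+\sum_{E\text{ critical for }B}\Big(\frac{\|d_E\|_{B^+}}{\|d_E\|_{B'}}\Big)^{a'/\dim E}\bigg).\]

The balls $B(z',\lambda^{m+1}/3)$ are disjoint, have measure $\gg\lambda^\delta\mu(B^+)$, and $d_E\leq\|d_E\|_{B'}$ on each of them. By (ii) applied to $B^+$, each term in the large parenthesis therefore has sum $O(\lambda^{-\delta})$ over the children of $z$. By Step 1 there are boundedly many terms, so
\[\sum_{z'}F(B')^{a'}\ll\lambda^{-\delta}F(B)^{a'}.\]
Starting from $F(K)=1$ and applying this $N$ times, we obtain
\[\sum_{z\in Z}F(B(z,\tau))^{a'}\ll\tau^{-\delta}.\]

\emph{Step 3: conclusion.}
If $E$ is the line of a point $v\in X(\Q)$, then $D_E(B(z,\tau))\leq2\max(\tau,\dist(z,v))$. So \eqref{eq:F} gives $f_\tau(z)\leq2\lambda^{-\kappa(2n+1)}F(B(z,\tau))$. Since $f_\tau\leq1/\tau$,
\[\sum_{z\in Z}f_\tau(z)^a\ll\tau^{-\delta-(a-a')-a\kappa(2n+1)/N}.\]
It remains to take $a'$ close to $a$ and $N$ large.
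\end{proof}

\section{Applications to Diophantine approximation}\label{sec:applications}

\subsection{Hausdorff dimension and regular measures}

We use the Hausdorff--Cantelli lemma: if a sequence of sets satisfies $\sum(\operatorname{diam}B_i)^s<\infty$, then $\dim_H\limsup B_i\leq s$. Note also that if $x\in W_\beta\smallsetminus X(\Q)$ and $\gamma<\beta$, then
\begin{equation}\label{eq:io}
\dist(x,v)\leq H(v)^{-\gamma}\quad\text{for infinitely many }v\in X(\Q).
\end{equation}

\begin{theorem}[Well approximable points for admissible measures]\label{thm:measure}
Let $\mu$ be Ahlfors-regular of dimension $\delta$, with compact support $K\subset X$. If $\mu$ is $a$-admissible, then for all $\beta\geq1$,
\[\dim_H(K\cap W_\beta)\leq\delta-a\Big(1-\frac1\beta\Big).\]
If $\delta\geq r$, then $\mu$ is automatically $\delta$-admissible, and so $\dim_H(K\cap W_\beta)\leq\delta/\beta$.
\end{theorem}

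The second assertion rests on the following lemma.

\begin{lemma}\label{lem:regular}
An Ahlfors-regular measure of dimension $\delta$ is $(\delta/j)$-decaying along all subspaces of dimension $j$, for each integer $1\leq j\leq\delta$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $\rho\leq1$, let $\dim E=j$, and let $\eps\leq1$. As $[E]$ has dimension $j-1$, the set $\{y\in B:d_E(y)\leq\eps\rho\}$ is covered by $O(\eps^{1-j})$ balls of radius $\eps\rho$. Thus
\begin{equation}\label{eq:abs}
\mu\{y\in B:d_E(y)\leq\eps\rho\}\ll\eps^\alpha\mu(B),\qquad\alpha=\delta+1-j.
\end{equation}
Taking $B=K$ shows that $\|d_E\|_K\gg1$. If $\|d_E\|_B\leq4\rho$, the first estimate in \eqref{eq:decay} follows from \eqref{eq:abs}. If $\|d_E\|_B>4\rho$, then $d_E>\frac12\|d_E\|_B$ on $B$, and that estimate is trivial. Finally $j\alpha-\delta=(j-1)(\delta-j)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
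We may assume $\beta>1$. Fix $\gamma\in(1,\beta)$ and $\eta>0$. For $p\geq1$ let $\tau_p=2^{-\gamma p}$, and choose a maximal $\tau_p$-separated subset of $K$. Let $Y_p$ be the set of its points $z$ with $f_{\tau_p}(z)\geq2^{(\gamma-1)p-2}$. By Proposition~\ref{prop:moment},
\[\#Y_p\ll2^{p(\gamma(\delta+\eta)-a(\gamma-1))}.\]
Suppose that $x\in K$ satisfies $\dist(x,v)\leq H(v)^{-\gamma}$ with $2^p\leq H(v)<2^{p+1}$. A point $z$ of the separated set within $\tau_p$ of $x$ has $\dist(z,v)\leq2\tau_p$, so it belongs to $Y_p$. By \eqref{eq:io}, every irrational point of $K\cap W_\beta$ thus lies in $\bigcup_{z\in Y_p}B(z,\tau_p)$ for infinitely many $p$. The series $\sum_p\tau_p^s\,\#Y_p$ converges when $s>\delta+\eta-a(1-1/\gamma)$. Letting $\eta\to0$ and $\gamma\to\beta$ proves the first assertion. The second follows from Lemma~\ref{lem:regular}.
\end{proof}

\begin{remark}
In \cite[Theorem~4.6]{KdS}, the bound $\delta-\alpha(1-1/\beta)$ is proved when \eqref{eq:abs} holds with some exponent $\alpha$ for all nonzero $E\in\cE$. By the proof of Lemma~\ref{lem:regular}, such a measure is $\delta$-decaying along lines and $\alpha$-decaying along the other nonzero elements of $\cE$. So $\alpha$ can always be replaced by $\min(\delta,2\alpha)$.
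\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $M$ is a countable union of bi-Lipschitz images $K$ of closed $k$-dimensional cubes. Each $K$ supports an Ahlfors-regular measure of dimension $k$. For $k\geq r$, the bound follows from Theorem~\ref{thm:measure}.

We next check that, whatever the value of $r$,
\begin{equation}\label{eq:trivial}
\dim_H(M\cap W_\beta)\leq(k+1)/\beta.
\end{equation}
Let $1<\gamma<\beta$. If $\dist(v,K)\leq H(v)^{-\gamma}$, the primitive vector on $v$ is within distance $1$ of the cone over $K$. The part of this cone of norm at most $T$ is covered by $O(T^{k+1})$ unit balls. So there are $O(T^{k+1})$ such points $v$ of height at most $T$. Now \eqref{eq:trivial} follows from \eqref{eq:io} and the Hausdorff--Cantelli lemma; it is trivial for $\beta=1$.

Now let $X$ be nonsingular. Over $\Q$, the form $Q$ is the orthogonal sum of a hyperbolic plane and $n-1$ nonzero one-dimensional forms. Keeping the plane and $k$ of these, we get a nonsingular rational quadric $M\subset X$ of dimension $k$ with a rational point. By \eqref{eq:fkms} applied to $M$, we have $\dim_H(M\cap W_\beta)\geq k/\beta$. This gives equality for $k\geq r$. For $k<r$, take for $M$ a totally isotropic rational projective subspace of dimension $k$. By Jarn\'ik's theorem \cite{J}, the points of $\PP^k(\R)$ with exponent at least $\beta$ form a set of dimension $\min(k,(k+1)/\beta)$.
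\end{proof}

\subsection{Counting rational points}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Covering by finitely many images of cubes, we may assume that $K$ supports an Ahlfors-regular measure of dimension $k$. This measure is $k$-admissible. Let $\tau=1/T$, and let $Z$ be a maximal $\tau$-separated subset of $K$. Each point to be counted is within $2\tau$ of some $z\in Z$.

Fix $z$. The $2\tau$-neighborhood of $z$ in $X$ is covered by $O(1)$ neighborhoods of radius $c\tau$. By Remark~\ref{rem:points}, the points near $z$ therefore lie in $O(1)$ subspaces $E\in\cE$. Consider the norm $|\cdot|_1$ of \eqref{eq:norms}, with $x=z$ and $\rho=\tau$. By \eqref{eq:covol} applied to lines, the primitive vectors of these points have norm $O(1)$, while every nonzero integer vector of $E$ has norm $\gg1/f_\tau(z)$. A packing argument shows that $E$ contains $O(f_\tau(z)^{\dim E})$ of the points. Since $\dim E\leq r\leq k$, the total is $\ll\sum_{z\in Z}f_\tau(z)^k\ll T^{k+\eta}$.
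\end{proof}

\subsection{Submanifolds of small dimension}

Let $U\subset\R^k$ be open, and let $\varphi:U\to\R^{n+1}\smallsetminus\{0\}$ be a $C^q$ map, $q\geq1$, such that $[\varphi]$ embeds $U$ in $X$. Let $O_q(u)$ be the span of the partial derivatives of $\varphi$ at $u$ of orders $0,\dots,q$. Thus $[O_1(u)]$ is the tangent space.

The next lemma is a variant of the results of \cite[\S3]{KM}. We give the proof because the exact exponent is needed.

\begin{lemma}\label{lem:smooth}
Suppose that $O_q(u_0)$ lies in no totally isotropic subspace of dimension $j$. Then for every small enough closed cube $P$ centered at $u_0$, the image under $[\varphi]$ of Lebesgue measure on $P$ is $(1/q)$-decaying along the totally isotropic subspaces of dimension $j$.
\end{lemma}

\begin{proof}
We use the classical sublevel set estimate (see \cite[\S2]{CCW}), applied on parallel lines. It says that if $i\geq1$, $\xi$ is a unit vector, and a real function $h$ on a subcube of $[0,1]^k$ satisfies $|\partial_\xi^ih|\geq\sigma$, then
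\begin{equation}\label{eq:vdc}
\Leb\{|h|\leq\eps\}\ll(\eps/\sigma)^{1/i}.
\end{equation}

Let $E$ be totally isotropic of dimension $j$, and let $g$ be the projection of $\varphi$ on the Euclidean orthogonal complement of $E$. Then $\|g\|\asymp d_E\circ[\varphi]$ near $u_0$. The set of such $E$ is compact. So if $P$ is small, there are for each $E$ an order $p\leq q$, a unit vector $\xi$ and a unit linear form $\ell$ with $|\ell(\partial_\xi^pg)|\gg1$ on $P$. Here and below, constants do not depend on $E$. The derivatives of $g$ of order at most $q$ are bounded on $P$.

If $p=0$, then $\|g\|\asymp1$ and there is nothing to prove. Let $p\geq1$, let $P'=u'+[0,\rho]^k$ be a cube in $P$, and put
\[S=\sup_{P'}\|g\|,\qquad h(y)=g(u'+\rho y)/S,\qquad\sigma=\rho^p/S.\]
On $[0,1]^k$ we have $\sup\|h\|=1$ and $|\ell(\partial_\xi^ph)|\gg\sigma$, and all derivatives of $h$ of order $p$ are $O(\sigma)$. Taking $\eps=1$ in \eqref{eq:vdc} gives $\sigma\ll1$. For $P'=P$ this is the second estimate in \eqref{eq:decay}. We claim that
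\begin{equation}\label{eq:cube}
\Leb\{\|h\|\leq\eps\}\ll\eps^{1/q}\qquad(0<\eps\leq1).
\end{equation}

If $\sigma$ exceeds a small constant, this follows from \eqref{eq:vdc}. Otherwise, the Taylor polynomial of $h$ of degree $p-1$ at any point of $[0,1]^k$ is within $O(\sigma)$ of $h$, so its supremum norm lies in $[1/2,2]$. Consequently all derivatives of $h$ of order at most $p$ are bounded, and at each point some directional derivative of order $i<p$ has norm $\gg1$. We can then divide $[0,1]^k$ into $O(1)$ cubes, on each of which one component of one such derivative is $\gg1$ in absolute value. On each cube we apply \eqref{eq:vdc}, unless $i=0$, in which case the sublevel set is empty for small $\eps$. This proves \eqref{eq:cube}.

The map $[\varphi]$ is bi-Lipschitz on $P$. So the preimage of any ball lies in a cube $P'\subset P$ of comparable measure, and \eqref{eq:cube} gives the first estimate in \eqref{eq:decay}.
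\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
It suffices to work in one chart $\varphi$, with $U$ connected. For $j\leq k$, Lemma~\ref{lem:regular} gives decay with exponent $k/j$ on every small cube. It remains to treat $k<j\leq r$.

In the analytic case we may discard the zero set of any nonzero analytic function on $U$. Indeed, this set lies in a countable union of submanifolds of dimension $k-1$. By \eqref{eq:trivial}, its intersection with $W_\beta$ has dimension at most $k/\beta$.

(a) Near a point where the tangent space is not totally isotropic, Lemma~\ref{lem:smooth} with $q=1$ gives the exponent $1\geq k/j$ for all $j>k$. So Lebesgue measure on a small cube is $k$-admissible, and Theorem~\ref{thm:measure} applies. In the analytic case, the remaining points lie in the zero set of a nonzero analytic function.

(b) Put $a=r/(r+1-k)$. We have $a\leq k$, because $(k-1)(r-k)\geq0$. Let $V$ be the linear span of $M$, which is not totally isotropic. By analyticity, every nonempty open subset of $M$ spans $V$.

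Let $m_q=\max_u\dim O_q(u)$, so that $m_1=k+1$. Suppose that $m_{q+1}=m_q$. On the open set where $\dim O_q=m_q$, the bundle $O_q$ is stable under differentiation. It is therefore locally constant, hence equal to $V$. It follows that
\[m_q\geq\min(k+q,\dim V)\qquad\text{for all }q\geq1.\]
After discarding the zero set of a nonzero analytic function, we may consider only points $u_0$ with $\dim O_q(u_0)=m_q$ for all $q\leq r$.

Let $k<j\leq r$ and $q=j+1-k$. Then $O_q(u_0)$ has dimension greater than $j$ or equals $V$. In both cases Lemma~\ref{lem:smooth} applies, and gives the exponent
\[\frac1{j+1-k}\geq\frac aj,\]
since $j/(j+1-k)$ is nonincreasing in $j$. So Lebesgue measure on a small cube around $u_0$ is $a$-admissible, and Theorem~\ref{thm:measure} gives the bound $k-a(1-1/\beta)$ there. This is at least $k/\beta$, so it also covers the discarded set.
\end{proof}

\subsection{A counterexample}

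Fix $k\geq3$ and put $\beta=\frac{2k+2}{2k-1}\in(1,2)$. Then $k/\beta=k-\frac{3k}{2k+2}<k-1$. The manifold will be swept out by osculating spaces of a rational normal curve. It has a dense family of rational, totally isotropic tangent spaces, and we look for approximations inside them.

\begin{lemma}\label{lem:mink}
Almost every $(\y,\bc)\in\R^{k-1}\times\R^{k-1}$ has the following property. For every $\eta\in(0,1)$ and every large enough $T\in2^{\mathbb N}$, there is $(q,p_0,\bp)\in\Z\times\Z\times\Z^{k-1}$ with
\[T^{1-\eta}\leq q\leq T,\qquad|p_0|\leq T^{1-\beta/2},\qquad\|q\y+p_0\bc-\bp\|_\infty\leq T^{1-\beta}.\]
\end{lemma}

\begin{proof}
We have $1+(1-\beta/2)+(k-1)(1-\beta)=0$. So Minkowski's theorem gives a nonzero solution with $0\leq q\leq T$, and necessarily $(q,p_0)\neq(0,0)$. For a fixed nonzero pair $(q,p_0)$, the last inequality is solvable for a set of $(\y,\bc)\in[0,1]^{2k-2}$ of measure $O(T^{(k-1)(1-\beta)})$. Summing over $0\leq q<T^{1-\eta}$ and $|p_0|\leq T^{1-\beta/2}$ gives $O(T^{-\eta})$. The lemma follows from Borel--Cantelli and periodicity.
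\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n=2k+2$, let $\be_0,\dots,\be_n$ be the standard basis, and let
\[Q(\x)=\sum_{i=0}^n(-1)^ix_ix_{n-i}.\]
This form is nondegenerate and vanishes on $E=\operatorname{span}(\be_0,\dots,\be_k)$, so its $\Q$-rank is $k+1$. The shift $A$, defined by $A\be_i=\be_{i+1}$ and $A\be_n=0$, is skew for $Q$. Hence $g_s=\exp(sA)$ preserves $Q$, and it is rational when $s$ is rational.

Identify $\R^{k-1}$ with $\operatorname{span}(\be_1,\dots,\be_{k-1})$, and put
\[\varphi(\z,s)=g_s(\be_0+\z).\]
Where $z_{k-1}\neq0$, the map $[\varphi]$ is an immersion into $X$, with tangent space $[g_sE]$. Choose a bounded open box $U\times J$ in this region, on which $[\varphi]$ is a bi-Lipschitz embedding, and let $M$ be its image. A linear form vanishing on $M$ vanishes on all the vectors $\varphi(0,s)$, which span $\R^{n+1}$. So $M$ lies in no hyperplane.

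Let $\Omega$ be a nonempty open set of pairs $(\y,\bc)$ such that $\y+s\bc\in U$ for all $s\in J$. We claim that, for almost every $(\y,\bc)\in\Omega$, the curve
\[x(s)=[\varphi(\y+s\bc,s)],\qquad s\in J,\]
meets $W_\beta$.

For $s_0\in J\cap\Q$, put $\y'=\y+s_0\bc$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
g_{-s_0}\varphi(\y'+\sigma\bc,s_0+\sigma)=\be_0+\y'+\sigma y'_{k-1}(\bc'+\be_k)+O(\sigma^2),
\end{equation}
where
\[\bc'=\frac1{y'_{k-1}}\Big(\bc+\be_1+\sum_{i=1}^{k-2}y'_i\be_{i+1}\Big)\in\R^{k-1}.\]
For fixed $s_0$, the map $(\y,\bc)\mapsto(\y',\bc')$ is a diffeomorphism of $\Omega$ onto its image. So for almost every $(\y,\bc)$, the pair $(\y',\bc')$ has the property of Lemma~\ref{lem:mink} for every $s_0\in J\cap\Q$. Fix such a pair $(\y,\bc)$.

Given $s_0$ and a small $\eta>0$, let $(q,p_0,\bp)$ be the solution for $(\y',\bc')$ and $T$. Put
\[\bv=q\be_0+\bp+p_0\be_k\in E,\qquad v=[g_{s_0}\bv]\in X(\Q),\qquad\sigma=\frac{p_0}{qy'_{k-1}}.\]
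With constants independent of $T$, we have $H(v)\ll T$ and $|\sigma|\ll T^{-\beta/2+\eta}$. The right side of \eqref{eq:taylor} differs from $\bv/q$ by $O(T^{-\beta+\eta}+\sigma^2)$. Hence
\[\dist\big(x(s_0+\sigma),v\big)\ll T^{-\beta+2\eta}.\]
Letting $T\to\infty$, we see that for $0<\gamma<\beta$ and $\eps>0$, the open set
\[\{s\in J:\dist(x(s),v)<\eps H(v)^{-\gamma}\text{ for some }v\in X(\Q)\}\]
has every $s_0\in J\cap\Q$ in its closure. By Baire's theorem, some $s\in J$ lies in all these sets. Then $x(s)\in W_\beta$, which proves the claim.

By Fubini's theorem, we can fix $\bc$ so that the claim holds for a set of $\y$ of positive measure. The Lipschitz map $[\varphi(\z,s)]\mapsto\z-s\bc$ then sends $M\cap W_\beta$ onto a set containing all these $\y$. Therefore $\dim_H(M\cap W_\beta)\geq k-1$.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

\noindent\textbf{Surfaces.}
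Let $M$ be connected, analytic, and not contained in a totally isotropic subspace. By Theorems~\ref{thm:main} and~\ref{thm:small}, the bound $k/\beta$ can fail only if $2\leq k<r$ and every tangent space of $M$ is totally isotropic. By Theorem~\ref{thm:counter}, it does sometimes fail when $k\geq3$. For $k=2$ the construction gives $\beta=2$ and $k-1=k/\beta$, so it yields no counterexample, and the question remains open. For $3\leq k<r$ we do not know the optimal bound for this class of manifolds.

\bigskip
\noindent\textbf{Hausdorff measures.}
The factor $T^\eta$ in Theorem~\ref{thm:count} cannot simply be dropped, since the quadric $x_1x_2=x_3x_4$, for which $k=r=2$, has on the order of $T^2\log T$ rational points of height at most $T$. It would be interesting to know when it can be replaced by a power of $\log T$, or removed. This would lead to the convergence half of a Khintchine--Jarn\'ik theorem on submanifolds of $X$.

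\end{document}
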